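\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cond}{{\bf (C0)}}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}

\begin{document}

\title[A short proof of the elliptic law]{A short proof of the elliptic law\\ for real random matrices}
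\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Naumov's elliptic law. If the pairs $(X_{ij},X_{ji})$ of a real random
matrix are independent and identically distributed, with finite fourth moments and correlation
$\rho\in(-1,1)$, then the normalized eigenvalues become uniformly distributed in an ellipse.
The entries may be discrete. The required bound on the least singular value is proved in full,
and the only result quoted beyond textbook facts is the Kolmogorov--Rogozin inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X=\X_n=(X_{ij})_{i,j=1}^n$ be a random matrix with real entries. As in~\cite{Nau}, we say
that $\X$ satisfies \Cond\ when
\begin{itemize}
\item[a)] the vectors $(X_{ij},X_{ji})$, $i<j$, are independent and have a common law;
\item[b)] $X_{12}$ and $X_{21}$ have mean $0$, variance $1$ and fourth moment at most $M_4$;
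\item[c)] $\E X_{12}X_{21}=\rho$;
\item[d)] the diagonal is independent of the rest of the matrix, and consists of independent copies
of a centered variable with finite variance.
\end{itemize}
Write $\mu_n=\frac1n\sum_{i=1}^n\delta_{\lambda_i}$, where $\lambda_1,\dots,\lambda_n$ are the
eigenvalues of $n^{-1/2}\X$. For $|\rho|<1$ let $\mu$ be the probability measure with constant
density $1/(\pi(1-\rho^2))$ on the ellipse
\[
\Ell=\Bigl\{x+iy:\ \frac{x^2}{(1+\rho)^2}+\frac{y^2}{(1-\rho)^2}\le1\Bigr\}.
\]
Our purpose is to give a short and complete proof of the main theorem of Naumov~\cite{Nau}.

\begin{theorem}[Elliptic law]\label{th:main}
If $\X_n$ satisfies \Cond\ with $|\rho|<1$, then $\mu_n\to\mu$ weakly in probability. That is,
$\int f\,d\mu_n\to\int f\,d\mu$ in probability for every bounded continuous $f:\C\to\C$.
\end{theorem}

The law goes back to Girko~\cite{Gir}, who considered entries with a density, and to Sommers,
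Crisanti, Sompolinsky and Stein~\cite{SCSS} in the Gaussian case. Naumov's proof estimates
separately the largest, the intermediate and the least singular values of $n^{-1/2}\X-z\I$. It then
shows that the distribution of the singular values has a universal limit, and identifies $\mu$ from
the Gaussian case.

Later work enlarged the scope of the theorem. Nguyen and O'Rourke~\cite{NO} obtained almost sure
convergence under a second moment, by inverse Littlewood--Offord theory. G\"otze, Naumov and
Tikhomirov~\cite{GNT} found a shorter bound for the least singular value, valid without identical
distribution; another general bound is due to Campbell and O'Rourke~\cite{CO}. Alt and
Kr\"uger~\cite{AK} proved a local law when all moments are finite, taking the least singular value
from~\cite{NO}. Recently Han and Song~\cite{HS} treated matrices with a variance profile by
comparing the determinant with its second moment. They need no least singular value estimate, but
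they assume bounded densities, so their result does not contain Theorem~\ref{th:main}.

We claim no gain in generality. We keep Girko's Hermitization and, like Bai~\cite{Bai} in the
circular case, work at a scale $\eta$ that is a small negative power of $n$. The simplification
comes from two observations.

The first concerns the least singular value. One rounding argument shows that, with high
probability, \emph{every} vector with a sparse image under the shifted matrix has many coordinates
that are not too small (Lemma~\ref{l:good}). This is the only structural property of the matrix that
we use. Since it holds for all sparse images at once, the decoupling step can be carried out for a
fixed minor and a set of indices read off from its inverse. This replaces the random splitting and
the norm comparisons of~\cite{Ver,Nau}, and the successive nets of~\cite{GNT}.

The second concerns the limit. For small $\eta$ the self-consistent equation of the resolvent
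reduces, up to a small error, to the single scalar equation
\[
b=\psi(z-\rho\bar b),\qquad \psi(w)=\frac{w}{\max(1,|w|^2)}.
\]
The right side is a contraction in $b$, uniformly in $z\in\C$, and its fixed point is the conjugate
of the Cauchy transform of $\mu$. The same few lines bound the number of small singular values.
As a result we need no bound on the operator norm, no separate treatment of intermediate singular
values, no martingale or concentration of measure argument, no limiting singular value distribution
and no knowledge of the Gaussian case.

From now on \Cond\ holds, $|\rho|<1$ and $n$ is large. The letter $C$ stands for constants that
depend only on $\rho$, $M_4$ and $\E X_{11}^2$; further dependence is shown by a subscript. We write
$\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert--Schmidt norms, and
$\|x\|_\infty=\max_i|x_i|$. Integrals without an indicated measure are over planar Lebesgue measure,
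and $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$. When an index $j$ is
fixed, we put
\begin{equation}\label{eq:uv}
u=(X_{ij})_{i\ne j},\qquad v=(X_{ji})_{i\ne j}.
\end{equation}
The pairs $(u_i,v_i)$ are independent of each other and of all remaining entries of $\X$. Each has
the law of $(X_{12},X_{21})$ or of $(X_{21},X_{12})$.

\section{Proof of the main result}

Throughout the paper
\[
\eta=n^{-1/12},\qquad \A=\A(z)=z\I-n^{-1/2}\X,
\]
and $s_1\ge\dots\ge s_n$ are the singular values of $\A$. Define
\[
U_0(z)=\frac1n\log\det \A^*\A=\frac2n\sum_{i=1}^n\log|z-\lambda_i|,\qquad
U_\eta(z)=\frac1n\log\det(\A^*\A+\eta^2\I),
\]
\[
a(z)=\frac{\eta}{n}\Tr(\A^*\A+\eta^2\I)^{-1},\qquad
b(z)=\frac1n\Tr \A(\A^*\A+\eta^2\I)^{-1}.
\]
Then $\partial\bar\partial U_0=\pi\mu_n$ in the sense of distributions. The function $U_\eta$ is
smooth, and $\bar\partial U_\eta=b$ because $\bar\partial(\A^*\A)=\A$. The following lemma describes
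the limit of $b$.

\begin{lemma}\label{l:h}
The map $\psi(w)=w/\max(1,|w|^2)$ is $1$-Lipschitz. For each $z\in\C$ the equation
$h=\psi(z-\rho\bar h)$ has a unique solution $h(z)$. It satisfies $|h|\le1$, and $\partial h=\pi\mu$
in the sense of distributions.
\end{lemma}

\begin{proof}
We have $\psi(w)=w$ for $|w|\le1$ and $\psi(w)=1/\bar w$ for $|w|\ge1$. Both maps are $1$-Lipschitz
on their domains. Cutting a segment where it meets the unit circle shows that $\psi$ is
$1$-Lipschitz on $\C$. As $|\rho|<1$, the contraction principle gives a unique $h(z)$, and
$|h(z)-h(z')|\le|z-z'|/(1-|\rho|)$. Since $h$ is Lipschitz, it suffices to compute $\partial h$
almost everywhere.

The map $w\mapsto w+\rho\bar w$ takes the closed unit disc onto $\Ell$. If $z=w+\rho\bar w$ with
$|w|\le1$, then $w$ solves the equation. Hence $h=(z-\rho\bar z)/(1-\rho^2)$ on $\Ell$, and
$\partial h=1/(1-\rho^2)$ in its interior.

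If $z\notin\Ell$, put $w=z-\rho\bar h$, so that $z=w+\rho\overline{\psi(w)}$. This forces $|w|>1$,
whence $\bar h=1/w$ and $z=w+\rho/w$. Since $w$ is continuous in $z$ and $1-\rho/w^2\ne0$, the inverse
function theorem shows that $w$ is holomorphic in $z$. Thus $\partial h=0$ outside $\Ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let first $f$ be smooth with support in a disc $K$. Integrating by parts,
\[
\pi\Bigl(\int f\,d\mu-\int f\,d\mu_n\Bigr)
=\int_K (b-h)\,\partial f+\int_K (U_\eta-U_0)\,\partial\bar\partial f .
\]
Theorem~\ref{th:res} bounds the first term on the right and Theorem~\ref{th:log} the second. They
give
\[
\E\Bigl|\int f\,d\mu_n-\int f\,d\mu\Bigr|\le C_f\,n^{-1/18}.
\]
Now let $f$ be bounded and continuous. Take a smooth compactly supported $\chi:\C\to[0,1]$ equal to
$1$ on $\Ell$. We have just shown that $\E\int(1-\chi)\,d\mu_n\to0$, and $\chi f$ is a uniform limit
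of smooth compactly supported functions. Hence $\E|\int f\,d\mu_n-\int f\,d\mu|\to0$.
\end{proof}

\section{Least singular value}

\begin{theorem}\label{th:least}
For almost every $z$ with $|z|\le\sqrt n$,
\[
\Pb(s_n<n^{-14})\le Cn^{-1/8}.
\]
\end{theorem}

\begin{remark}
The proof is a quantitative form of an idea of Costello, Tao and Vu~\cite{CTV}: if null vectors
have many nonzero coordinates, then there are many nonzero cofactors, and the determinant is a
quadratic form that can be handled by decoupling. The decoupling inequality goes back to
G\"otze~\cite{Got}. The averaging over columns is due to Rudelson and Vershynin~\cite{RV}, and it was
combined with decoupling by Vershynin~\cite{Ver} and in~\cite{Nau,GNT}. Nets of polynomially small
mesh for sparse vectors are also standard; see for instance~\cite{GNT}.
\end{remark}

\subsection{Small ball probability via the Kolmogorov--Rogozin inequality}

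For a complex random variable $Z$ let $\Levy(Z,\varepsilon)=\sup_{w\in\C}\Pb(|Z-w|\le\varepsilon)$.
This quantity does not decrease if $Z$ is replaced by its real or imaginary part. Put
$\kappa=\frac12\sqrt{1-|\rho|}$.

\begin{lemma}\label{l:ball}
Let $u,v$ be as in~\eqref{eq:uv}, let $\alpha_i,\beta_i\in\C$ and let $t>0$.
\begin{itemize}
\item[a)] If $|\alpha_i|^2+|\beta_i|^2\ge t^2$, then $\Levy(\alpha_iu_i+\beta_iv_i,\kappa t)\le1-p$,
where $p=p(\rho,M_4)>0$.
\item[b)] If $|\alpha_i|^2+|\beta_i|^2\ge t^2$ for at least $k$ indices, then
$\Levy\bigl(\sum_i(\alpha_iu_i+\beta_iv_i),\kappa t\bigr)\le Ck^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha,\beta,x$ be real with $\alpha^2+\beta^2\ge t^2/2$. Put $Z=\alpha u_i+\beta v_i-x$ and
$\sigma^2=\alpha^2+\beta^2+x^2$. Then $\E Z^2\ge(1-|\rho|)\sigma^2\ge2\kappa^2t^2$ and
$\E Z^4\le\sigma^4\E(u_i^2+v_i^2+1)^2$. By the Paley--Zygmund inequality,
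\[
\Pb(|Z|>\kappa t)\ge\Pb\bigl(Z^2>\tfrac12\E Z^2\bigr)\ge\frac{(\E Z^2)^2}{4\E Z^4}\ge p .
\]
If $|\alpha_i|^2+|\beta_i|^2\ge t^2$, this applies to the real part or to the imaginary part of
$\alpha_iu_i+\beta_iv_i$, which proves a). In b), the same part works for at least $k/2$ indices, and
we apply Theorem~\ref{th:KR} to that part of the sum.
\end{proof}

\subsection{Sparse images and invertibility}

Fix $z$ with $|z|\le\sqrt n$, and put
\[
\M=-\sqrt n\,\A=\X-\sqrt n\,z\I,\qquad k=\lceil n^{9/10}\rceil .
\]

\begin{definition}
A complex vector $x$ is \emph{sparse} if it has at most $k$ nonzero coordinates. It is \emph{spread}
if $|x_i|\ge n^{-3}\|x\|_\infty$ for at least $2k$ indices $i$. A square matrix $\Y$ is \emph{good}
if its entries have modulus at most $2n$, and every $x$ for which $\Y x$ or $\Y^Tx$ is sparse is
spread.
\end{definition}

If $\Y$ is good and invertible, then each row of $\Y^{-1}$ is spread, because $\Y^T$ maps it to a
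coordinate vector.

\begin{lemma}\label{l:good}
Let $\Y$ be $\M$ or a given principal submatrix of $\M$ of order $n-1$. Then $\Y$ is good with
probability at least $1-C/n$.
\end{lemma}

\begin{proof}
By Markov's inequality, $\Pb(\max_{i,j}|X_{ij}|>n)\le M_4n^{-2}+n^{-1}\E X_{11}^2$. Outside this
event the entries of $\Y$ have modulus at most $2n$.

Suppose that this bound holds, that $\Y x$ is sparse and that $x$ is not spread. Normalize $x$ so
that $x_l=1=\|x\|_\infty$ for some $l$. Round the real and imaginary parts of all coordinates towards
zero to multiples of $n^{-3}$. The resulting vector $y$ has $y_l=1$, has fewer than $2k$ nonzero
coordinates, and satisfies $\|\Y(x-y)\|_\infty\le n\cdot2n\cdot2n^{-3}\le\kappa$. Let $T$ be a set of
$3k$ indices containing the supports of $y$ and $\Y x$. Then
\begin{equation}\label{eq:small}
|(\Y y)_i|\le\kappa\qquad\text{for all }i\notin T .
\end{equation}

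There are at most $n^{3k+1}(2n^3+1)^{6k}=e^{o(n)}$ possible triples $(T,l,y)$. Fix one. The entries
$X_{im}$ with $i\notin T$ and $m\in T$ are independent, since no two of them are mirror images.
Condition on those with $m\ne l$. Then $(\Y y)_i$ equals $X_{il}$ plus a constant for each
$i\notin T$. By Lemma~\ref{l:ball}\,a), the event~\eqref{eq:small} has probability at most
$(1-p)^{n-1-3k}$. The union over all triples is therefore exponentially unlikely. The same argument
applies to $\Y^T$.
\end{proof}

\begin{lemma}\label{l:bilinear}
Let $\B$ be a non-random good invertible matrix of order $n-1$. Put $\G=\B^{-1}$ and
$\gamma=\max_{r,i}|G_{ri}|$. Then, for $u,v$ as in~\eqref{eq:uv},
\[
\Levy(v^T\G u,\,n^{-7}\gamma)\le Ck^{-1/4}.
\]
\end{lemma}

\begin{proof}
Choose a row $r$ of $\G$ containing an entry of modulus $\gamma$. This row is spread, so there is a
set $J$ of $k$ indices with $|G_{ri}|\ge n^{-3}\gamma$ for $i\in J$. Form $(u',v')$ from $(u,v)$ by
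replacing the pairs $(u_i,v_i)$, $i\in J$, with independent copies. Given the pairs outside $J$, the
variables $v^T\G u$ and $v'^T\G u'$ are independent and have the same law. So for any $w\in\C$ and
$\varepsilon=n^{-7}\gamma$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:decouple}
\Pb(|v^T\G u-w|\le\varepsilon)^2
\le\Pb\bigl(|v^T\G u-w|\le\varepsilon,\ |v'^T\G u'-w|\le\varepsilon\bigr)
\le\Pb(|Z|\le2\varepsilon),
\end{equation}
where
\[
Z=v^T\G u-v'^T\G u'=v^Tx+y^Tu',\qquad x=\G(u-u'),\quad y=\G^T(v-v').
\]
The vectors $x$ and $y$ depend only on the old and new pairs with indices in $J$.

Since $x_r=\sum_{i\in J}G_{ri}(u_i-u_i')$, Lemma~\ref{l:ball}\,b) shows that
$|x_r|>\kappa n^{-3}\gamma$ with probability at least $1-Ck^{-1/2}$. Fix values of the old and new
pairs in $J$ for which this holds. The vector $\B x=u-u'$ is sparse, so $x$ is spread. Hence
$|x_i|\ge\kappa n^{-6}\gamma$ for at least $k$ indices outside $J$. As a function of the remaining
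pairs,
\[
Z=\sum_{i\notin J}(y_iu_i+x_iv_i)+\text{const}.
\]
We have $2\varepsilon\le\kappa^2n^{-6}\gamma$, so Lemma~\ref{l:ball}\,b) bounds the conditional
probability of $|Z|\le2\varepsilon$ by $Ck^{-1/2}$. The right side of~\eqref{eq:decouple} is thus at
most $Ck^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:least}]
A matrix has finitely many eigenvalues. By Fubini's theorem, for almost every $z$ the matrix $\M$ and
its principal submatrices are almost surely invertible. Take such a $z$. Let $\Omega_j$ be the event
that $\M$ is good and column $j$ of $\M^{-1}$ has an entry of modulus at least $2n^9$.

Fix $j$. Let $\B$ be $\M$ without row and column $j$, and define $\G$ and $\gamma$ as in
Lemma~\ref{l:bilinear}. By~\eqref{eq:schur}, column $j$ of $\M^{-1}$, with its $j$-th entry written
first, is
\[
\frac{1}{M_{jj}-v^T\G u}\begin{pmatrix}1\\-\G u\end{pmatrix}.
\]
If $\M$ is good, then $\|\G u\|_\infty\le2n^2\gamma$, and also $1\le2n^2\gamma$ because $\B\G=\I$.
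So $\Omega_j$ implies $|M_{jj}-v^T\G u|\le n^{-7}\gamma$. Condition on $\B$ and $M_{jj}$, which are
independent of $(u,v)$. Lemmas~\ref{l:good} and~\ref{l:bilinear} give
\[
\Pb(\Omega_j)\le\Pb(\B\text{ is not good})+Ck^{-1/4}\le Ck^{-1/4}.
\]

Now suppose that $\M$ is good and $s_n<n^{-14}$. Then $\|\M^{-1}\|>n^{27/2}\ge2n^{13}$, so $\M^{-1}$
has an entry of modulus at least $2n^{12}$. The row containing it is spread, and therefore at least
$2k$ of the events $\Omega_j$ occur. By Lemma~\ref{l:good} and Markov's inequality,
\[
\Pb(s_n<n^{-14})\le\frac Cn+\frac1{2k}\sum_{j=1}^n\Pb(\Omega_j)\le Cnk^{-5/4}\le Cn^{-1/8}.
\qedhere
\]
\end{proof}

\section{Regularization of logarithm}

Here we combine Theorem~\ref{th:least} with the bound $\E a(z)\le C$, which is proved independently
in Section~\ref{sec:res}. Square integrability in $z$ is used as in Tao and Vu~\cite{TV}.

\begin{theorem}\label{th:log}
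For every disc $K$ we have $\E\int_K|U_\eta-U_0|\le C_K\,n^{-1/16}$.
\end{theorem}

\begin{proof}
Put $V=U_\eta-U_0=\frac1n\sum_i\log(1+\eta^2/s_i^2)\ge0$. For $x\ge0$, the inequality
$\log(1+x)\le x$ can be rewritten as
\[
\log(1+x)\le\bigl(1+\log(1+x)\bigr)\frac{x}{1+x}.
\]
Take $x=\eta^2/s_i^2$. On the event $s_n\ge n^{-14}$ we obtain
\[
V\le\frac{C\log n}{n}\sum_{i=1}^n\frac{\eta^2}{s_i^2+\eta^2}=C\eta\,a\log n .
\]

For the complementary event a crude bound suffices. Concavity of the logarithm gives
$U_\eta\le\log(1+\|\A\|_{HS}^2/n)\le n^{-1/2}\|\A\|_{HS}$. With $\log^-=\max(0,-\log)$, it follows that
\[
0\le V(z)\le n^{-1/2}\|\A(z)\|_{HS}+\frac2n\sum_{i=1}^n\log^-|z-\lambda_i| .
\]
Here $\E\|\A\|_{HS}^2/n\le|z|^2+C$, and the last term has norm at most
$2\bigl\|\log^-|\cdot|\bigr\|_{L^2(\C)}<\infty$ in $L^2(\C)$. Hence $\E\int_KV^2\le C_K$. By the
Cauchy--Schwarz inequality,
\[
\E\int_KV\le C\eta\log n\int_K\E a+C_K\Bigl(\int_K\Pb(s_n<n^{-14})\Bigr)^{1/2}.
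\]
By Theorems~\ref{th:res} and~\ref{th:least}, this is at most $C_K(n^{-1/12}\log n+n^{-1/16})$.
\end{proof}

\section{Convergence of resolvent traces}\label{sec:res}

\begin{theorem}\label{th:res}
For all $z\in\C$ we have $\E a(z)\le C$ and $\E|b(z)-h(z)|\le Cn^{-1/18}$.
\end{theorem}

\begin{remark}
The $2\times2$ self-consistent equation derived in the first half of the proof is well known; see
\cite{OR,AK}, the scalar system in~\cite{Nau}, and~\cite{BC} for the block resolvent. That its
solution has two regimes as $\eta\to0$ is familiar from the physics literature, starting
with~\cite{SCSS}. The second half of the proof treats both regimes with one inequality, so the
equation never has to be solved for $\eta>0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:res}]
Consider the matrices of order $2n$
\[
\HH=\begin{pmatrix}\eta\I&-\A\\ \A^*&\eta\I\end{pmatrix},\qquad
\RR=\HH^{-1}=\begin{pmatrix}
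\eta(\A\A^*+\eta^2\I)^{-1}&\A(\A^*\A+\eta^2\I)^{-1}\\
-\A^*(\A\A^*+\eta^2\I)^{-1}&\eta(\A^*\A+\eta^2\I)^{-1}\end{pmatrix}.
\]
Since $\HH-\eta\I$ is skew-Hermitian, $\|\RR\|\le1/\eta$. Let $\RR_j$ be the $2\times2$ submatrix of
$\RR$ in rows and columns $j,\,n+j$. Then
\[
\frac1n\sum_{j=1}^n\RR_j=\begin{pmatrix}a&b\\-\bar b&a\end{pmatrix},
\]
and in particular $0\le a\le1/\eta$ and $|b|\le1/\eta$. Introduce the random quantities
\[
t=\eta+a,\qquad w=z-\rho\bar b,\qquad D=t^2+|w|^2,\qquad
\Lambda=\begin{pmatrix}t&-w\\ \bar w&t\end{pmatrix}.
\]
We have $\Lambda^{-1}=\Lambda^*/D$ and $\|\Lambda^{-1}\|=D^{-1/2}\le1/\eta$.

\smallskip
\emph{The self-consistent equation.} Fix $j$. Delete rows and columns $j,\,n+j$ from $\HH$, and let
$\Q$ be the inverse of what remains, with blocks $\Q_{11},\Q_{12},\Q_{21},\Q_{22}$ of order $n-1$. The
matrix $\Q$ is independent of $(u,v)$, and $\|\Q\|\le1/\eta$. By~\eqref{eq:schur},
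\[
\RR_j^{-1}=\begin{pmatrix}\eta&-A_{jj}\\ \overline{A_{jj}}&\eta\end{pmatrix}
+\frac1n\begin{pmatrix}v^T\Q_{22}v&-v^T\Q_{21}u\\-u^T\Q_{12}v&u^T\Q_{11}u\end{pmatrix},
\qquad A_{jj}=z-n^{-1/2}X_{jj}.
\]
By Lemma~\ref{l:var}, applied conditionally on $\Q$, the second term differs from
\[
\frac1n\begin{pmatrix}\Tr\Q_{22}&-\rho\Tr\Q_{21}\\-\rho\Tr\Q_{12}&\Tr\Q_{11}\end{pmatrix}
\]
by a matrix of expected norm at most $C/(\eta\sqrt n)$. Formula~\eqref{eq:schur} also shows that $\Q$,
padded with zeros, differs from $\RR$ by a matrix of rank at most $2$, whose norm is at most
$2/\eta$. So the traces of corresponding blocks of $\Q$ and $\RR$ differ by at most $4/\eta$, and the
last display is within $C/(n\eta)$ of
$\bigl(\begin{smallmatrix}a&\rho\bar b\\-\rho b&a\end{smallmatrix}\bigr)$. Altogether,
\[
\E\|\RR_j^{-1}-\Lambda\|\le\frac{C}{\eta\sqrt n}=C\eta^5 .
\]
Since $\RR_j-\Lambda^{-1}=\RR_j(\Lambda-\RR_j^{-1})\Lambda^{-1}$, we get
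$\E\|\RR_j-\Lambda^{-1}\|\le C\eta^3$. Average over $j$ and apply Markov's inequality. With
probability at least $1-C\eta^2$,
\begin{equation}\label{eq:sc}
\Bigl|a-\frac tD\Bigr|<\eta,\qquad\Bigl|b-\frac wD\Bigr|<\eta .
\end{equation}
The event where~\eqref{eq:sc} fails contributes at most $C\eta$ to $\E a$ and to $\E|b-h|$.

\smallskip
\emph{Reduction to a contraction.} Assume~\eqref{eq:sc}. As $a=t-\eta$, the first inequality reads
\[
0<t\,(1-1/D)<2\eta .
\]
Hence $D>1$, and $a<t/D+\eta\le D^{-1/2}+\eta\le2$. This proves $\E a\le C$.

Next, $q=\max(1,|w|^2)$ satisfies $|w|\le q\le D$, and therefore
\[
\Bigl|\psi(w)-\frac wD\Bigr|=\frac{|w|}{q}\Bigl(1-\frac qD\Bigr)
\le\min\Bigl(1-\frac1D,\ \frac{t^2}{D}\Bigr)
\le\min\Bigl(\frac{2\eta}{t},\ t^2\Bigr)\le(2\eta)^{2/3}.
\]
With the second inequality in~\eqref{eq:sc}, this gives $|b-\psi(z-\rho\bar b)|\le3\eta^{2/3}$. By
Lemma~\ref{l:h},
\[
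|b-h|\le3\eta^{2/3}+|\psi(z-\rho\bar b)-\psi(z-\rho\bar h)|\le3\eta^{2/3}+|\rho|\,|b-h| .
\]
Thus $|b-h|\le3n^{-1/18}/(1-|\rho|)$ whenever~\eqref{eq:sc} holds, and the theorem follows.
\end{proof}

\appendix
\section{Appendix}

\begin{theorem}[Kolmogorov--Rogozin inequality~\cite{Rog,Ess}]\label{th:KR}
There is an absolute constant $C_0$ such that, for all independent real random variables
$Z_1,\dots,Z_m$ and all $\varepsilon>0$,
\[
\Levy\Bigl(\sum_{i=1}^mZ_i,\varepsilon\Bigr)
\le C_0\Bigl(\sum_{i=1}^m\bigl(1-\Levy(Z_i,\varepsilon)\bigr)\Bigr)^{-1/2}.
\]
\end{theorem}

We use Schur's formula in the following form, which is checked by multiplication. If the block matrix
on the left and its block $T$ are invertible, then so is $S-PT^{-1}N$, and
\begin{equation}\label{eq:schur}
\begin{pmatrix}S&P\\N&T\end{pmatrix}^{-1}
=\begin{pmatrix}0&0\\0&T^{-1}\end{pmatrix}
+\begin{pmatrix}I\\-T^{-1}N\end{pmatrix}(S-PT^{-1}N)^{-1}\begin{pmatrix}I&-PT^{-1}\end{pmatrix}.
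\end{equation}

\begin{lemma}\label{l:var}
Let each of $\xi,\zeta$ be one of the vectors $u,v$ in~\eqref{eq:uv}. Put $\theta=1$ if they are the
same vector and $\theta=\rho$ otherwise. For every non-random complex matrix $\Y$ of order $n-1$,
\[
\E|\xi^T\Y\zeta-\theta\Tr\Y|^2\le Cn\|\Y\|^2 .
\]
\end{lemma}

\begin{proof}
We have
\[
\xi^T\Y\zeta-\theta\Tr\Y=\sum_iY_{ii}(\xi_i\zeta_i-\theta)
+\sum_{i<l}(Y_{il}\xi_i\zeta_l+Y_{li}\xi_l\zeta_i).
\]
The pairs $(\xi_i,\zeta_i)$ are independent and centered, and $\E\xi_i\zeta_i=\theta$. So all the
summands are orthogonal in $L^2$, and the second moment is at most
$M_4\sum_i|Y_{ii}|^2+2\sum_{i\ne l}|Y_{il}|^2\le C\|\Y\|_{HS}^2\le Cn\|\Y\|^2$.
\end{proof}

\end{document}
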